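\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmGenus}{Theorem~\ref{thm:genus}}
\newtheorem*{thmZero}{Theorem~\ref{thm:zero}}
\newtheorem*{thmOne}{Theorem~\ref{thm:one}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\lk}{\ell k}
\newcommand{\HF}{\widehat{\mathrm{HF}}}
\newcommand{\HFK}{\widehat{\mathrm{HFK}}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Short proofs of finiteness for L-space knots in twist families}
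\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Twisting a knot $K$ along an unknot $c$ with linking number $\omega$ gives a family of knots $\{K_n\}$. Baker and Motegi proved that the genera tend to infinity if $|\omega|>1$, that at most three of the knots are L-space knots if $\omega=0$, and that for $|\omega|=1$ a family of surgeries with ten Seifert members has finitely many L-space members. We give short proofs of stronger statements. For $\omega\neq0$, an elementary count of arcs shows that $|m-n|\le 36(2g(K_m)+1)(2g(K_n)+1)$, and the Seifert hypothesis becomes unnecessary. For $\omega=0$, we apply the rational surgery formula to $c$ inside a large surgery on $K$. This lowers the bound from three to two, which is sharp.
\end{abstract}

\maketitle

\section{Introduction}

A rational homology $3$--sphere $Y$ is an {\em L-space} if its Heegaard Floer homology $\HF(Y,\ft)$ is one-dimensional for every $\Spinc$ structure $\ft$. Write $K(r)$ for the manifold obtained by $r$--surgery on a knot $K\subset S^3$, where $r\in\Q$. If $K(r)$ is an L-space, we call $(K,r)$ an {\em L-space surgery} and $K$ an {\em L-space knot}, {\em positive} if $r>0$ and {\em negative} if $r<0$.

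Baker and Motegi \cite{BM} showed that a conjecture of Hedden and Watson \cite{HW} on knot Floer homology is equivalent to the following.

\begin{conjecture}\label{conj}
Each genus is realized by only finitely many L-space knots.
\end{conjecture}

\subsection{Knots in a twist family}

Let $c$ be an unknot disjoint from $K$. Throughout, $c$ is assumed to be neither split from $K$ nor a meridian of $K$. Surgery on $c$ with slope $-1/n$ carries $K$ to a knot $K_n\subset S^3$, and a slope $r\in\Q$ on $K$ to a slope $r_n$ on $K_n$. Set $\omega=\lk(K,c)$. The main result of \cite{BM} tests Conjecture~\ref{conj} on the {\em twist family} $\{K_n\}$.

\begin{theorem}[{\cite[Theorems 1.4, 1.5 and 1.11]{BM}}]\label{thm:BM}
\
\begin{enumerate}
\item If $|\omega|>1$, then $g(K_n)\to\infty$ as $|n|\to\infty$.
\item If $\omega=0$, then at most three indices $n$ give L-space knots $K_n$, and any two such indices differ by at most $2$.
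\item If $|\omega|=1$ and $K_n(r_n)$ is Seifert fibered, possibly with degenerate fibers, for ten or more $n$, then $K_n(r_n)$ is an L-space for only finitely many $n$.
\end{enumerate}
\end{theorem}

We give a simpler proof of this theorem. Its three parts are contained in Theorems~\ref{thm:genus}, \ref{thm:zero} and \ref{thm:one} respectively, and no result of \cite{BM} is used.

\begin{theorem}\label{thm:genus}
If $\omega\neq0$, then for all integers $m$ and $n$,
\[ |m-n|\le 36\,\bigl(2g(K_m)+1\bigr)\bigl(2g(K_n)+1\bigr). \]
In particular, $g(K_n)\to\infty$ as $|n|\to\infty$.
\end{theorem}

For $|\omega|>1$, the proof of divergence in \cite{BM} uses the Torres formula and is already short, but it does not extend to $|\omega|=1$. Baker and Taylor \cite{BT} settled that case by using sutured manifold theory to control the Thurston norm under Dehn filling. Their method also gives the exact rate of growth. Our proof treats all $\omega\ne0$ together and uses only basic facts about incompressible surfaces.

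We intersect Seifert surfaces for $K_m$ and $K_n$ and look for two arcs that are parallel in both. This kind of count is due to Gordon and Litherland \cite{GL}. Torisu \cite{To} and Rieck \cite{Ri} used it to bound distances between slopes in terms of genera, and our constant arises as theirs do; see also \cite{BTZ}. A link exterior may contain essential annuli, which usually obstruct such a count. The point here is that when $\omega\ne0$, homology and the parity rule of \cite{CGLS} dispose of all annuli except those joining $K$ to $c$.

\begin{theorem}\label{thm:zero}
If $\omega=0$ and $K_m$, $K_n$ are L-space knots, then $|m-n|\le1$. Hence at most two indices give L-space knots.
\end{theorem}

Baker and Motegi predicted this bound after their Theorem~1.5, and we know of no earlier proof. The Whitehead link attains it \cite[Example~3.5]{BM}. Their proof of the bound three begins with a theorem of Gabai \cite{Ga}. It then uses fiberedness and tightness of L-space knots, Ni's classification of cosmetic surgeries in product manifolds \cite{Ni}, and a criterion for overtwistedness, in a case analysis of the position of $c$ relative to a fiber.

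We keep Gabai's theorem, but perform the surgery on $K$ first. Then $c$ is a null-homologous knot in an L-space, and a dimension count in the rational surgery formula replaces the remaining steps. The count is modeled on those of Ozsv\'ath and Szab\'o for knots in $S^3$ \cite{OSrat} and of Gainullin for knots in L-spaces \cite{Gai}.

\subsection{Surgeries in a twist family}

Part (3) of Theorem~\ref{thm:BM} is proved in \cite{BM} by characterizing the twisting circles that yield ten Seifert surgeries. Neither that characterization nor the Seifert hypothesis is needed.

\begin{theorem}\label{thm:one}
If $|\omega|=1$, then only finitely many indices $n$ give L-space knots $K_n$. In particular, every family $\{(K_n,r_n)\}$ has finitely many L-space surgeries.
\end{theorem}

Baker and Motegi later obtained this statement from \cite{BT} by comparing Seifert and slice genera \cite{BM2}. We follow their comparison, with Theorem~\ref{thm:genus} in place of \cite{BT}. The two auxiliary theorems that we bypass, on seiferters and on tight fibered knots \cite[Theorems 1.12 and 3.1]{BM}, are not reproved here.

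\subsection{Notation and organization}

Let $V$ be the solid torus exterior of $c$, so that $K\subset V$. Let $E$ be the exterior of $K\cup c$. It is irreducible, since the link is not split. Its boundary tori $T_K$ and $T_c$ have preferred meridian-longitude pairs $\mu_K,\lambda_K$ and $\mu_c,\lambda_c$. The core of the $(-1/n)$--surgery is an unknot $c_n$, and twisting $K_n$ along $c_n$ gives the same family with shifted indices. Floer homology is taken over a fixed field $\F$, say $\Z/2$.

We use two standard facts about an L-space knot $J$.
\begin{enumerate}
\item[(L1)] If $J$ is positive, then $J(r)$ is an L-space for all large $r$. Mirroring exchanges positive and negative L-space knots \cite{OSlens,OSrat}.
\item[(L2)] We have $\tau(J)=g(J)$ if $J$ is positive and $\tau(J)=-g(J)$ if $J$ is negative. The symmetric Alexander polynomial, normalized by $\Delta_J(1)=1$, has leading term $t^{g(J)}$ \cite{OSlens,OSgenus}.
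\end{enumerate}

Sections~\ref{sec:genus}, \ref{sec:zero} and \ref{sec:one} prove Theorems~\ref{thm:genus}, \ref{thm:zero} and \ref{thm:one} in turn. Section~\ref{sec:questions} records two questions.

\section{Intersection arcs and genera in twist families}\label{sec:genus}

In this section $\omega\ne0$, and we orient the link so that $\omega>0$. The group $H_1(E)$ is free on $\mu_K$ and $\mu_c$, with $\lambda_K=\omega\mu_c$ and $\lambda_c=\omega\mu_K$. Therefore
\[ H_1(T;\R)\to H_1(E;\R)\ \text{ is injective for } T=T_K \text{ and } T=T_c. \tag{$\star$} \]
Call a properly embedded annulus in $E$ {\em spanning} if it has an essential boundary curve on each of the two tori.

\begin{lemma}\label{lem:annulus}
If $E$ contains a spanning annulus, then $\omega\ge2$ and there is an integer $q$ coprime to $\omega$ such that $K_n$ is the $(\omega,q+n\omega)$--torus knot for every $n$.
\end{lemma}

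\begin{proof}
Let $A$ be the annulus, and let $a\mu_K+b\lambda_K$ be its boundary curve on $T_K$. Its core represents $b\omega$ times a generator of $H_1(V)$. If $b=0$, then $A$ extends to a meridian disk of $V$ meeting $K$ once, which is excluded. So $b\neq0$.

A regular neighborhood $W$ in $V$ of the union of $A$ and the tubular neighborhood of $K$ is a solid torus with core $K$. Its frontier $A'$ is an annulus whose core is homotopic to that of $A$. Thus $A'$ is incompressible in the solid torus $V$, and hence boundary parallel. If the parallelism is through $W$, then $K$ is isotopic in $V$ to the core of $A'$. Otherwise $K$ is a core of $V$. In both cases $K$ is isotopic in $V$ to a curve on $\partial V$. If $\omega=1$, such a curve is isotopic to the core of $V$, and $c$ is a meridian of $K$. So $\omega\geq2$, and twisting the curve gives the stated torus knots.
\end{proof}

\begin{lemma}\label{lem:count}
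Suppose that $E$ contains no spanning annulus. Let $S,Q\subset E$ be connected, orientable, incompressible and $\partial$--incompressible surfaces of negative Euler characteristic. Suppose that both meet both boundary tori, and that their slopes differ on each torus. Then the geometric intersection number of $\partial S$ and $\partial Q$ is at most $36\,\chi(S)\chi(Q)$.
\end{lemma}

\begin{proof}
Give each boundary torus $T$ a flat metric, and isotope $\partial S$ and $\partial Q$ to be straight. Their directions $u$ and $v$ form a basis of $H_1(T;\R)$. A loop made of a segment of $\partial S$ and a segment of $\partial Q$ has class $au+bv$ with $a,b\ne0$. By ($\star$), such a loop is not null-homologous in $E$.

Make $S$ and $Q$ transverse. Since $E$ is irreducible and the surfaces are incompressible, the usual innermost disk isotopies remove every circle of $S\cap Q$ that bounds a disk in either surface. No arc of $S\cap Q$ cuts a disk off $S$. Indeed, an outermost such arc would also cut a disk off $Q$, by $\partial$--incompressibility, and the union of the two disks would be bounded by a loop of the kind just described. Likewise no arc cuts a disk off $Q$.

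The arcs of $S\cap Q$ therefore fall into at most $-3\chi(S)$ families of parallel arcs in $S$, and into at most $-3\chi(Q)$ such families in $Q$. Orient each family coherently. Every arc then has one orientation from $S$ and one from $Q$. Define its {\em type} to consist of its family in $S$, its family in $Q$, and whether its two orientations agree. There are at most $18\,\chi(S)\chi(Q)$ types, and each arc has two endpoints. So it suffices to show that distinct arcs have distinct types.

Suppose that $e\neq e'$ have the same type. Orient them from $S$, so that $e$ runs from $x$ to $y$ and $e'$ runs from $x'$ to $y'$. They cobound rectangles $R\subset S$ and $R'\subset Q$. In both rectangles, the other two sides join $x$ to $x'$ and $y$ to $y'$.

\medskip\noindent
{\em Case I: $x$ and $y$ lie on the same torus $T$.}
Let the sides of $R$ and $R'$ from $x$ to $x'$ have displacements $au$ and $bv$. Let those from $y$ to $y'$ have displacements $a'u$ and $b'v$. The chain $R-R'$ shows that $au-bv$ and $a'u-b'v$ are homologous in $E$. By ($\star$), $a=a'$ and $b=b'$.

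Along $e$, consider the frame given by a vector pointing into $R$, a vector pointing into $R'$, and the tangent vector of $e$. Its orientation in $E$ is constant. The tangent of $e$ points into $E$ at $x$ and out of $E$ at $y$. Hence $(au,bv)$ and $(a'u,b'v)$ give opposite orientations of $T$, a contradiction.

\medskip\noindent
{\em Case II: $x$ and $y$ lie on different tori.}
Choose the pair $e,e'$ so that $R$ contains no third arc of their type. Any other component of $S\cap Q$ meeting $R\cap R'$ would lie in both rectangles, and so would be an arc parallel to $e$ in both surfaces. It would have the type of $e$, because the arcs of a coherently oriented family all start on the same torus. Hence $R\cap R'=e\cup e'$, and $R\cup R'$ is an embedded annulus. Its boundary curves are essential by the first paragraph. It is thus a spanning annulus, a contradiction.
\end{proof}

\begin{thmGenus}
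If $\omega\neq0$, then $|m-n|\le 36(2g(K_m)+1)(2g(K_n)+1)$ for all $m,n$.
\end{thmGenus}

\begin{proof}
Write $g_n=g(K_n)$. If $E$ contains a spanning annulus, then Lemma~\ref{lem:annulus} gives $2g_n=(\omega-1)(|q+n\omega|-1)\ge|q+n\omega|-1$. So $\omega|m-n|\le(2g_m+1)+(2g_n+1)$, which suffices. Assume from now on that there is no spanning annulus.

Among the minimal genus Seifert surfaces of $K_n$ transverse to $c_n$, choose one meeting $c_n$ in the least number $k_n$ of points. Then $k_n\ge\omega\ge1$. Let $S_n$ be its intersection with $E$. This surface is incompressible. Indeed, the boundary of a compressing disk would bound a disk in the Seifert surface, and exchanging the two disks would lower $k_n$.

A connected orientable incompressible surface in an irreducible manifold with toral boundary is $\partial$--incompressible unless it is a boundary parallel annulus \cite[Section~1.2]{Ha}. The surface $S_n$ is not an annulus, since it would be spanning. So $S_n$ is $\partial$--incompressible, and
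\[ 0<-\chi(S_n)=2g_n-1+k_n\le(2g_n+1)k_n. \]

The boundary of $S_n$ consists of $k_n$ curves of slope $\mu_c-n\lambda_c$ and one curve of slope $\lambda_K-n\omega^2\mu_K$. For $m\ne n$, the slopes of $S_m$ and $S_n$ differ on both tori, and their boundaries have geometric intersection number $|m-n|k_mk_n$ on $T_c$. Lemma~\ref{lem:count} gives
\[ |m-n|\,k_mk_n\le36\,(2g_m+1)(2g_n+1)\,k_mk_n. \qedhere \]
\end{proof}

\begin{remark}
The proof also works in an integral homology sphere, which is the setting of \cite[Theorem~2.1]{BM}. No sphere separates $K$ from $c$, so discarding a summand disjoint from the link makes $E$ irreducible without changing any $g_n$. The only other point to check is that $V$ is a solid torus in Lemma~\ref{lem:annulus}. There $V$ is a union of two irreducible pieces along the incompressible annulus $A'$. So $V$ is irreducible with compressible torus boundary, as required.
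\end{remark}

\section{L-space knots and twisting with linking number zero}\label{sec:zero}

Let $c$ be a null-homologous knot in an L-space $Y$. Fix $\ft\in\Spinc(Y)$, and let $C=\mathrm{CFK}^\infty(Y,c,\ft)$, with its two filtrations $i$ and $j$. Put
\[ A_s=H_*\bigl(C\{\max(i,j-s)=0\}\bigr),\qquad B=\HF(Y,\ft)\cong\F. \]
The projections to $C\{i=0\}$ and $C\{j=s\}$ induce maps $v_s,h_s\colon A_s\to B$. We use three published results.

\begin{enumerate}
\item[(F1)] {\em Rational surgery formula} (\cite{OSrat}; see \cite{Gai} for this setting). For coprime integers $p\ne0$ and $q>0$, the $\Spinc$ structures on $Y_{p/q}(c)$ are indexed by pairs consisting of $\ft$ and a residue class modulo $p$. The corresponding group $\HF$ is the homology of the two-step complex
\[ \bigoplus_k\,(k,A_{\lfloor k/q\rfloor})\longrightarrow\bigoplus_k\,(k,B),\qquad (k,a)\mapsto(k,v(a))+(k+p,h(a)), \]
where $k$ runs over the residue class.
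\item[(F2)] {\em Genus detection} (\cite{OSgenus}; \cite[Section~1]{Ju} for this setting). The genus of $c$ is the largest $s$ such that $\HFK(Y,c,\ft,s)\ne0$ for some $\ft$.
\item[(F3)] {\em Gradings} (see \cite[Sections 1.2 and 1.5]{Ze}). The Maslov gradings on $C$ defined by the two basepoints agree. Thus $C\{i\le0\}$ and $C\{j\le0\}$, which both compute $\mathrm{HF}^-(Y,\ft)$, have isomorphic graded homology.
\end{enumerate}

Two further properties follow from the definitions. First, $\dim A_s$ is odd. Indeed, the complex defining $A_s$ and the complex $C\{i=0\}$ both have one generator in each $U$--orbit, so their Euler characteristics agree. Second, there is an integer $s_0\ge0$ such that $v_s$ is an isomorphism and $h_s=0$ for $s>s_0$, while $h_s$ is an isomorphism and $v_s=0$ for $s<-s_0$. So in (F1), a summand with $|\lfloor k/q\rfloor|>s_0$ maps isomorphically onto a single copy of $B$. We may {\em cancel} any collection of such summands with distinct targets, by dividing out the acyclic subcomplex that they generate.

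\begin{lemma}\label{lem:three}
Let $J\subset S^3$ be an L-space knot of either sign. If $r$ is an integer with $|r|$ sufficiently large, then $\dim\HF(J(r),\ft)\le3$ for every $\ft$.
\end{lemma}

\begin{proof}
By mirroring, assume that $J$ is positive. Take $r>2s_0$ large enough that $J(r)$ is an L-space, and apply (F1) to $J\subset S^3$ with $q=1$ and $p=\pm r$. Each residue class has a member $s$ with $|s|\le r/2$. All its other members satisfy $|k|>s_0$, and we cancel those summands. For $p=r$ only $(s,A_s)$ remains, so $\dim A_s=1$. For $p=-r$ only $(s,A_s)$, $(s,B)$ and $(s-r,B)$ remain, so the homology has dimension at most $3$.
\end{proof}

\begin{proposition}\label{prop:surgery}
Let $c$ be a null-homologous knot of positive genus in an L-space $Y$. Suppose that $n\ge2$ and that $\dim\HF(Y_{1/n}(c),\ft)\le3$ for every $\ft$. Then $n=2$, the manifold $Y_{1/2}(c)$ is not an L-space, and $Y_1(c)$ is an L-space.
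\end{proposition}

\begin{proof}
Fix $\ft$ and apply (F1) with $p=1$. For large $L$, cancelling the summands with $|k|>L$ leaves a map
\[ D_q\colon\bigoplus_{-L\le k\le L}(k,A_{\lfloor k/q\rfloor})\longrightarrow\bigoplus_{-L<k\le L}(k,B). \]
We have $\HF(Y_{1/q}(c),\ft)\cong\ker D_q\oplus\coker D_q$, and
\begin{equation}\label{eq:index}
\dim\ker D_q-\dim\coker D_q=1+q\sum_s(\dim A_s-1).
\end{equation}
For $q=n\ge2$ the left side is at most $3$. Each $\dim A_s$ is odd, so $\dim A_s=1$ for all $s$. Hence \eqref{eq:index} equals $1$ for every $q$.

We next determine which of the maps $v_s$ and $h_s$ vanish, using the integers $V_s$ of \cite{Ra,NW}. Consider the subcomplexes $C\{i\le0\}$, $C\{j\le s\}$ and their intersection $C_s$. Each is finitely generated and free over $\F[U]$, has one-dimensional homology modulo $U$, and becomes $C$ when $U$ is inverted. So the homology of each is a copy of $\F[U]$ embedded in $H_*(C)\cong\F[U,U^{-1}]$. Let $x$ generate $H_*(C\{i\le0\})$. By (F3), $U^{-s}x$ generates $H_*(C\{j\le s\})$. Thus $H_*(C_s)$ is generated by $U^{V_s}x$ for some $V_s\ge\max(0,-s)$. The maps $v_s$ and $h_s$ come from reducing the two inclusions of $C_s$ modulo $U$, so
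\[ v_s\ne0\iff V_s=0,\qquad\qquad h_s\ne0\iff V_s=-s. \]
In particular, $h_s=0$ for $s>0$ and $v_s=0$ for $s<0$. The inclusions $UC_{s+1}\subset C_s\subset C_{s+1}$ give $V_{s+1}\le V_s\le V_{s+1}+1$.

Suppose that $V_0=0$. Then $v_s\ne0$ for all $s\ge0$, and $h_s\ne0$ for all $s\le0$. So $D_q$ is onto, and $\dim\HF(Y_{1/q}(c),\ft)=1$ for every $q\geq1$.

Suppose instead that $V_0>0$. Let $z$ be the number of integers $s$ with $v_s=h_s=0$. Then $z\geq1$, since $s=0$ is one of them. These integers contribute $qz$ summands on which $D_q$ vanishes. Every other summand maps isomorphically onto $(k,B)$ if $k>0$, or onto $(k+1,B)$ if $k<0$. These targets are distinct, so $\dim\ker D_q=qz$. By \eqref{eq:index},
\begin{equation}\label{eq:dim}
\dim\HF(Y_{1/q}(c),\ft)=2qz-1 .
\end{equation}

The second case occurs for some $\ft$. To see this, let $g\geq1$ be the genus of $c$, and use (F2) to choose $\ft$ with $\HFK(Y,c,\ft,g)\ne0$. As $\HFK$ vanishes above $g$, this group is the homology of $C\{i\le0,\ j\ge g\}=C\{i\le0\}/C_{g-1}$. Therefore $V_0\ge V_{g-1}>0$.

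For each $\ft$ with $V_0>0$, the hypothesis and \eqref{eq:dim} give $2nz-1\le3$. So $n=2$ and $z=1$. The dimension in \eqref{eq:dim} is then $3$ for $q=2$ and $1$ for $q=1$, which proves the proposition.
\end{proof}

\begin{thmZero}
If $\omega=0$ and $K_m$, $K_n$ are L-space knots, then $|m-n|\le1$.
\end{thmZero}

\begin{proof}
Since $\omega=0$, the knot $c$ has a Seifert surface disjoint from $K$. Choose one of least genus. It is not a disk, because the link is not split. By Gabai's theorem \cite[Corollary~2.4]{Ga}, it remains Thurston norm minimizing after all but at most one Dehn filling of $E$ along $T_K$. The meridional filling is the exception, as $c$ is unknotted. So for every integer $r\ne0$, the knot $c$ is null-homologous and has positive genus in $K(r)$, with preferred longitude $\lambda_c$. The same holds for $c_n$ in $K_n(r)$. Twisting does not change $\lambda_K$ as a preferred longitude, so $(\pm1/q)$--surgery on $c_n\subset K_n(r)$ gives $K_{n\mp q}(r)$.

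Suppose, after shifting indices, that $K_0$ and $K_n$ are L-space knots with $n\ge2$. By (L1), choose an integer $r$ with $|r|$ large such that $K_n(r)$ is an L-space. The result of $(1/n)$--surgery on $c_n\subset K_n(r)$ is $K_0(r)$, to which Lemma~\ref{lem:three} applies. Proposition~\ref{prop:surgery} gives $n=2$. This already proves Theorem~\ref{thm:BM}(2).

The proposition also shows that $K_1(r)$ is an L-space and that $K_0(r)$ is not. By (L1), $K_0(-r)$ is then an L-space. Reverse its orientation and apply the same argument to $c\subset K_0(-r)$. We find that $K_1(-r)$ is an L-space too. Thus $K_1$ is both positive and negative, and by (L2) it is the unknot.

Take a Seifert surface for $K_0$ disjoint from $c$, with Seifert matrix $\Theta$. Let $w$ be the column vector of linking numbers of its basis curves with $c$. Then $K_k$ has Seifert matrix $\Theta_k=\Theta+k\,ww^{T}$. Since $ww^T$ has rank at most one,
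\[ \Delta_{K_k}(t)=\det\bigl(t^{1/2}\Theta_k-t^{-1/2}\Theta_k^{T}\bigr) \]
is an affine function of $k$. Hence $\Delta_{K_0}+\Delta_{K_2}=2\Delta_{K_1}=2$. By (L2), both polynomials on the left have leading coefficient $+1$, so $K_0$ and $K_2$ have genus zero. But then $K_0(r)$ is a lens space, and so an L-space, a contradiction.
\end{proof}

\section{L-space surgeries and twisting with linking number one}\label{sec:one}

\begin{thmOne}
If $|\omega|=1$, then only finitely many indices $n$ give L-space knots $K_n$. In particular, every family $\{(K_n,r_n)\}$ has finitely many L-space surgeries.
\end{thmOne}

\begin{proof}
Since $|\omega|=1$, the knot $K$ is homotopic in $V$ to the core of $V$. So some finite number $d$ of crossing changes within $V$ turns $K$ into the core. Each $K_n$ is the image of $K$ under a homeomorphism of $V$ preserving the core, and the core is unknotted in $S^3$. Hence every $K_n$ has unknotting number at most $d$.

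The unknotting number is an upper bound for $|\tau|$ \cite{OStau}. By (L2), every L-space knot in the family therefore has genus at most $d$. By Theorem~\ref{thm:genus}, the indices of any two of them differ by at most $36(2d+1)^2$.
\end{proof}

\section{Questions}\label{sec:questions}

The bounds in Theorems~\ref{thm:genus} and \ref{thm:zero} are the same for all links $K\cup c$. The bound in Section~\ref{sec:one} depends on the link through $d$.

\begin{question}
Is there a universal bound on the number of L-space knots in a twist family with $|\omega|=1$?
\end{question}

The bound three in \cite[Theorem~3.1]{BM} holds for all knots that are tight fibered up to mirroring. Our argument does not apply to that larger class, because it needs an L-space surgery.

\begin{question}
Does Theorem~\ref{thm:zero} hold for knots that are tight fibered up to mirroring?
\end{question}

\end{document}
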